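\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Sp}{\mathbb S}
\newcommand{\Lo}{\mathcal L_0(\tilde\Delta f)}

\begin{document}

\title[Classification and determinacy of knotted maps]{Short proofs of the classification and finite determinacy of knotted maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Nu\~no-Ballesteros and Mendes proved that two analytic map germs $(\R^2,0)\to(\R^4,0)$ with isolated singularity are $C^0$-$\mathscr A$-equivalent exactly when their links are equivalent knots. We give a short proof by radial projection and Waldhausen's theorem, which needs neither knot cobordisms nor the Gordon--Luecke theorem. We also obtain their finite determinacy theorem from an explicit formula. This gives a better degree and a bi-Lipschitz equivalence, and it works in all dimensions $n\le p$.
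\end{abstract}

\maketitle

\section{Introduction}

The image of an analytic map germ $f\colon(\R^2,0)\to(\R^4,0)$ with isolated singularity meets each small sphere about the origin in a knot $K(f)$. Mendes and Nu\~no-Ballesteros showed in \cite{MN} that this knot determines $f$ up to homeomorphisms of source and target. The main theorem of their later paper \cite[Theorem 3.3]{NM} adds the converse, so that $K(f)$ is a complete invariant. Their argument starts with nested topological $4$-balls. It identifies the regions between them with $\Sp^3\times[0,1]$, builds invertible knot cobordisms there, and passes to an $h$-cobordism of complements by a result of Sumners \cite{Su}. It then compares peripheral subgroups, with a separate case for the trivial knot, and concludes by the theorems of Waldhausen \cite{Wa} and of Gordon and Luecke \cite{GL}.

Sections 2 and 3 contain a proof which retains only Waldhausen's theorem from this list. We restrict the homeomorphism of the target to a small sphere and project radially back to the sphere. A straight-line homotopy shows that the resulting map is a homotopy equivalence both on the knots and on their complements. Since the map is defined on the knots too, it respects meridians. The homeomorphism of exteriors given by Waldhausen's theorem therefore extends to $\Sp^3$ by a formula, and the Gordon--Luecke theorem is not needed. The trivial knot requires no separate treatment.

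The ingredients have precedents. Radial projection is the usual way to see that the homotopy type of a link is a topological invariant. Extending a homeomorphism of exteriors that respects meridians is the classical argument for peripheral systems \cite[Theorem 3.15]{BZ}. The closest statement to our Proposition \ref{knots} is due to Douteau \cite{Do}, who showed that the stratified homotopy groups of $(\Sp^3,K)$ determine $K$ up to mirror image. A related Hauptvermutung, for neighbourhoods of PL surfaces in $4$-manifolds, was announced by Kato \cite{Ka}. We do not rely on these results.

Sections 4 and 5 are independent of the first part and deal with finite determinacy. In \cite[Theorem 5.4]{NM}, the germ $f$ is shown to be $C^0$-$k$-determined for
\begin{equation}\label{old}
k\ge\max\bigl\{[\Lo]+2,\ [\mathcal L_0(\operatorname{Grad}\|f\|^2)]+1\bigr\},
\end{equation}
where $\mathcal L_0$ denotes the \L ojasiewicz exponent and the components of $\tilde\Delta f$ generate Mond's double point ideal \cite{Mo}. That proof controls singularities and Milnor--Fukuda radii along a family, and then uses an isotopy of knots. We show that $k>\Lo$ is enough, for germs $(\R^n,0)\to(\R^p,0)$ with any $n\le p$. A perturbation of order greater than $k$ has a small Lipschitz constant as a function on the image of $f$, so it can be extended by McShane's formula \cite{Mc} and added to the identity. That formula was applied earlier to vector fields along families of map germs in \cite{CHR}.

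\section{Stratumwise equivalences of knots}

This section gives a homotopical criterion for two knots to be equivalent. Knots are smooth circles in the unit sphere $\Sp^3\subset\R^4$. As in \cite{NM}, two knots are \emph{equivalent} if some homeomorphism of $\Sp^3$, which may reverse orientation, carries one onto the other.

We use the following standard facts (see \cite{BZ}). A closed tubular neighbourhood $N$ of a knot $K$ can be identified with $\Sp^1\times D^2\subset\C^2$ so that $K=\Sp^1\times\{0\}$ and the \emph{longitude} $l=\Sp^1\times\{1\}$ is null-homologous in the \emph{exterior} $M=\Sp^3\setminus\mathring N$. The \emph{meridian} $m=\{1\}\times\Sp^1$ generates $H_1(M)\cong\Z$. Thus the inclusions induce an isomorphism
\begin{equation}\label{split}
H_1(\partial M)\cong H_1(N)\oplus H_1(M)=\Z\oplus\Z,
\qquad l\mapsto(1,0),\quad m\mapsto(0,1).
\end{equation}
The manifold $M$ is irreducible, by Alexander's theorem.

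\begin{definition}
A \emph{stratumwise equivalence} from a knot $K_1$ to a knot $K_2$ is a continuous map $u\colon\Sp^3\to\Sp^3$ with $u^{-1}(K_2)=K_1$ whose restrictions $K_1\to K_2$ and $\Sp^3\setminus K_1\to\Sp^3\setminus K_2$ are homotopy equivalences.
\end{definition}

The one deep result that we quote is \cite[Theorem 6.1]{Wa}. The version in \cite[Theorem 13.6]{He}, which allows solid tori, has the following special case.

\begin{theorem}[Waldhausen]\label{wald}
Let $M_1,M_2$ be compact, connected, orientable, irreducible $3$-manifolds, each bounded by a torus. A homotopy equivalence $M_1\to M_2$ which maps $\partial M_1$ homeomorphically onto $\partial M_2$ is homotopic, relative to $\partial M_1$, to a homeomorphism.
\end{theorem}

\begin{proposition}\label{knots}
If there is a stratumwise equivalence $u$ from $K_1$ to $K_2$, then the two knots are equivalent.
\end{proposition}

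\begin{proof}
Choose a tubular neighbourhood $N_2$ of $K_2$, and then a tubular neighbourhood $N_1$ of $K_1$ so thin that $u(N_1)\subset N_2$. Let $M_i,l_i,m_i$ be as above. Let $r\colon\Sp^3\setminus K_2\to M_2$ be the deformation retraction which is the identity on $M_2$ and is $(z,w)\mapsto(z,w/|w|)$ on $N_2\setminus K_2$. Then
\[
\bar u=r\circ u|_{M_1}\colon M_1\to M_2
\]
is a homotopy equivalence. It maps $\partial M_1$ into $\partial M_2$, because $u(\partial M_1)\subset N_2\setminus K_2$.

As maps $\partial M_1\to N_2$, the restrictions of $\bar u$ and $u$ are homotopic. Hence, in the splitting \eqref{split}, the map $H_1(\partial M_1)\to H_1(\partial M_2)$ induced by $\bar u$ is the direct sum of
\[
u_*\colon H_1(N_1)\to H_1(N_2)\qquad\text{and}\qquad \bar u_*\colon H_1(M_1)\to H_1(M_2).
\]
Both are isomorphisms, the first because $N_i$ deformation retracts onto $K_i$. So $l_1\mapsto\pm l_2$ and $m_1\mapsto\pm m_2$.

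Conjugating neither, one or both of the coordinates $(z,w)$, according to these signs, gives a homeomorphism $\sigma\colon(N_1,K_1)\to(N_2,K_2)$ with the same effect on $H_1(\partial M_1)$. Maps between tori which agree on $H_1$ are homotopic. We may therefore deform $\bar u$ in a collar of $\partial M_1$ so that it equals $\sigma$ on $\partial M_1$. Theorem \ref{wald} now gives a homeomorphism $M_1\to M_2$ equal to $\sigma$ on $\partial M_1$. Its union with $\sigma$ is a homeomorphism of $\Sp^3$ taking $K_1$ onto $K_2$.
\end{proof}

\section{Topological equivalence and the link}

We now prove the classification theorem, after fixing the terminology.

\begin{definition}
An analytic germ $f\colon(\R^n,0)\to(\R^p,0)$ has \emph{isolated singularity} if, on some closed ball $U$ centred at $0$, it is injective and is an immersion away from $0$. Two germs $f,g$ are \emph{$C^0$-$\mathscr A$-equivalent} if $g=\psi\circ f\circ\phi^{-1}$ for some homeomorphism germs $\phi$ of $(\R^n,0)$ and $\psi$ of $(\R^p,0)$.
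\end{definition}

If $f$ has isolated singularity, it maps the compact ball $U$ homeomorphically onto $X_f=f(U)$, and the germ of $X_f$ at $0$ does not depend on $U$. For $K\subset\Sp^3$ put $CK=\{tx: t\ge0,\ x\in K\}$. The next lemma is the classical cone structure \cite{Mi,Fu}. We include Milnor's argument for completeness.

\begin{lemma}\label{cone}
Let $f\colon(\R^2,0)\to(\R^4,0)$ be analytic with isolated singularity. For small $\epsilon>0$, the set $K_\epsilon=\{x\in\Sp^3:\epsilon x\in X_f\}$ is a knot whose type does not depend on $\epsilon$, and some homeomorphism germ of $(\R^4,0)$ takes $CK_\epsilon$ onto $X_f$.
\end{lemma}

\begin{proof}
The origin is an isolated critical point of $\|f\|^2$. Otherwise the curve selection lemma would give a nonconstant analytic arc of critical points starting at $0$, and $f$ would vanish on it, against injectivity. Shrink $U$ to exclude other critical points, and let $0<\epsilon<\delta=\min_{\partial U}\|f\|$.

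In the region $0<\|y\|<\delta$, the set $X_f$ is a properly embedded smooth surface, transverse to the spheres about $0$. A partition of unity gives a smooth vector field on this region, tangent to $X_f$, along which $\|y\|$ has derivative $1$. For $x\in\Sp^3$, let $t\mapsto\Phi(tx)$ be the integral curve passing through $\epsilon x$ at time $\epsilon$. It has norm $t$ at time $t$, so it exists for $0<t<\delta$. With $\Phi(0)=0$, we get a norm-preserving homeomorphism $\Phi$ of the open ball of radius $\delta$, which takes $CK_\epsilon$ onto $X_f$ within that ball.

By transversality, $K_\epsilon$ is a closed smooth $1$-manifold. It is nonempty and connected, since $0$ is neither an isolated point nor a local cut point of the disc $X_f$. Finally, the homeomorphism $x\mapsto\Phi(tx)/t$ of $\Sp^3$ takes $K_\epsilon$ onto $K_t$.
\end{proof}

We write $K(f)$ for any one of these knots and call it the \emph{link} of $f$.

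\begin{theorem}\label{main}
For analytic germs $f,g\colon(\R^2,0)\to(\R^4,0)$ with isolated singularity, the following are equivalent:
\begin{enumerate}
\item the germs $f$ and $g$ are $C^0$-$\mathscr A$-equivalent;
\item the knots $K_1=K(f)$ and $K_2=K(g)$ are equivalent.
\end{enumerate}
\end{theorem}

\begin{proof}
$(2)\Rightarrow(1)$. If a homeomorphism $\theta$ of $\Sp^3$ takes $K_1$ onto $K_2$, then $tx\mapsto t\theta(x)$ takes $CK_1$ onto $CK_2$. By Lemma \ref{cone}, some homeomorphism germ $\psi$ of $(\R^4,0)$ takes $X_f$ onto $X_g$. Then $\phi=g^{-1}\circ\psi\circ f$ is a homeomorphism germ of $(\R^2,0)$, and $g=\psi\circ f\circ\phi^{-1}$.

\medskip
$(1)\Rightarrow(2)$. The homeomorphism of the target takes the germ $X_f$ onto the germ $X_g$. By Lemma \ref{cone}, there is then a homeomorphism $h\colon V_1\to V_2$ between open neighbourhoods of $0$ in $\R^4$, with $h(0)=0$ and $h(V_1\cap CK_1)=V_2\cap CK_2$. Take a ball $B\subset V_1\cap V_2$ centred at $0$, and $\epsilon>0$ so small that $B$ contains $\epsilon\Sp^3$ and its images under $h$ and $h^{-1}$. With $\pi(y)=y/\|y\|$, define maps $\Sp^3\to\Sp^3$ by
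\begin{gather*}
u(x)=\pi\bigl(h(\epsilon x)\bigr),\qquad v(x)=\pi\bigl(h^{-1}(\epsilon x)\bigr),\\
H_t(x)=\pi\Bigl(h^{-1}\bigl((1-t)\,\epsilon u(x)+t\,h(\epsilon x)\bigr)\Bigr),\qquad 0\le t\le1.
\end{gather*}
We have $u^{-1}(K_2)=K_1$ and $v^{-1}(K_1)=K_2$.

The points $\epsilon u(x)$ and $h(\epsilon x)$ lie in $B$, on the same open ray from $0$. The segment between them thus lies in $B\setminus\{0\}$, so $H_t(x)$ is well defined and continuous in $(t,x)$. This segment is contained in $CK_2$ if $x\in K_1$, and misses $CK_2$ otherwise. Hence $H_t$ preserves both $K_1$ and $\Sp^3\setminus K_1$. Moreover, $H_0=v\circ u$ and $H_1=\mathrm{id}$.

Exchanging $h$ and $h^{-1}$ gives a homotopy from $u\circ v$ to the identity which preserves $K_2$ and $\Sp^3\setminus K_2$. So $u$ is a stratumwise equivalence, and Proposition \ref{knots} applies.
\end{proof}

\section{The exponent and difference quotients}

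Here we turn the isolated singularity exponent of \cite{NM} into a lower bound for difference quotients. Let $f\colon(\R^n,0)\to(\R^p,0)$, $n\le p$, be analytic with isolated singularity. Choose a $p\times n$ matrix $\alpha$ of analytic germs with
\[
f(x')-f(x)=\alpha(x,x')(x'-x).
\]
Let $\tilde\Delta f(x,x')$ be the vector formed by $f(x')-f(x)$ and the $n\times n$ minors of $\alpha(x,x')$.

\begin{definition}[\cite{NM}]
The \emph{isolated singularity exponent} $\Lo$ is the infimum of the $a>0$ for which $\|\tilde\Delta f(x,x')\|\ge c\|(x,x')\|^a$ holds near $0$ with some $c>0$.
\end{definition}

Since $f$ is injective and $\alpha(x,x)=Df(x)$ has rank $n$ for $x\ne0$, the germ $\tilde\Delta f$ has no zero away from the origin. So $\Lo<\infty$ by the \L ojasiewicz inequality.

\begin{lemma}\label{secant}
For each $a>\Lo$ there is $c>0$ such that, for $x,x'$ near $0$,
\[
\|f(x')-f(x)\|\ge c\,\|(x,x')\|^a\,\|x'-x\|.
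\]
\end{lemma}

\begin{proof}
Let $0<\|x'-x\|\le1$ and put $q=\|f(x')-f(x)\|/\|x'-x\|$, so that $\|f(x')-f(x)\|\le q$. If $A$ consists of $n$ rows of $\alpha(x,x')$, then $\|A(x'-x)\|\le q\|x'-x\|$. The identity
\[
(\det A)(x'-x)=\operatorname{adj}(A)\,A(x'-x)
\]
gives $|\det A|\le\|\operatorname{adj}(A)\|\,q$. The entries of $\alpha$ are bounded near $0$, so $\|\tilde\Delta f(x,x')\|\le Cq$ there, for a constant $C$. The lemma follows from the definition of $\Lo$.
\end{proof}

\section{Finite determinacy}

A germ is \emph{$C^0$-$k$-determined} if it is $C^0$-$\mathscr A$-equivalent to every smooth germ with the same $k$-jet at $0$. Every $k$ satisfying \eqref{old} exceeds $\Lo$, so the following result contains \cite[Theorem 5.4]{NM}.

\begin{theorem}\label{det}
Let $f\colon(\R^n,0)\to(\R^p,0)$, $n\le p$, be analytic with isolated singularity, and let $k>\Lo$ be an integer. For every smooth germ $g$ with $j^kg(0)=j^kf(0)$ there is a bi-Lipschitz homeomorphism $\psi$ of $(\R^p,0)$ such that $g=\psi\circ f$ near $0$. In particular, $f$ is $C^0$-$k$-determined.
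\end{theorem}

\begin{proof}
Put $e=g-f$. Since $\|De(x)\|=O(\|x\|^k)$, the mean value inequality gives
\[
\|e(x')-e(x)\|\le C\,\|(x,x')\|^k\,\|x'-x\|
\]
near $0$. Apply Lemma \ref{secant} with $\Lo<a<k$. For all $x,x'$ in a sufficiently small closed ball $U$ centred at $0$, we obtain
\begin{equation}\label{small}
\|e(x')-e(x)\|\le\lambda\,\|f(x')-f(x)\|,\qquad \lambda=\frac1{2\sqrt p}.
\end{equation}
Following McShane, define $E\colon\R^p\to\R^p$ by
\[
E_i(y)=\min_{x\in U}\bigl(e_i(x)+\lambda\|y-f(x)\|\bigr),\qquad i=1,\dots,p.
\]
Each $E_i$ is $\lambda$-Lipschitz, so $E$ is $\frac12$-Lipschitz. If $y=f(x')$ with $x'\in U$, then \eqref{small} shows that the minimum is attained at $x=x'$. Hence $E\circ f=e$ on $U$.

Thus $\psi=\mathrm{id}+E$ satisfies $\psi\circ f=g$ on $U$, and in particular $\psi(0)=0$. Also
\[
\tfrac12\|y-y'\|\le\|\psi(y)-\psi(y')\|\le\tfrac32\|y-y'\|.
\]
Finally, $\psi$ is onto, because the contraction $y\mapsto z-E(y)$ has a fixed point for each $z\in\R^p$.
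\end{proof}

\begin{example}
The condition $k>\Lo$ cannot be weakened to $k\ge\Lo$. For an integer $s\ge1$, let
\[
f(x,y)=\bigl(x,\ y^2,\ y(x^{2s}+y^{2s}),\ 0\bigr).
\]
The case $s=1$ appears in \cite[Section 4]{NM}. Taking divided differences for $\alpha$, the components of $\tilde\Delta f$ generate the ideal $(x'-x,\ y'+y,\ x^{2s}+y^{2s})$. So $f$ has isolated singularity and $\Lo=2s$, and Theorem \ref{det} shows that $f$ is $C^0$-$(2s+1)$-determined. It is not $C^0$-$2s$-determined, because its $2s$-jet $(x,y^2,0,0)$ is not injective near $0$.
\end{example}

\end{document}
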